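\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cfree}[2]{\mathbin{{}_{#1}{*}_{#2}}}

\title{A short proof of asymptotic cyclic-conditional freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

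\begin{document}

\begin{abstract}
In the Vortex model of C\'ebron and Gilliers, one of two families of deterministic $N\times N$ matrices is conjugated by a uniform unitary matrix fixing a given vector. They proved that the two families are asymptotically conditionally free, and that the correction of order $1/N$ to the expected trace is governed by cyclic-conditional freeness. We give a short, self-contained proof of these results, which consists of one integration by parts on the stabilizer of the vector and one induction on the length of a word. It uses no Weingarten calculus, no non-crossing partitions, no concentration inequality and no earlier theorem of asymptotic freeness. The same formula gives the Gaussian fluctuations of the trace.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article gives a new proof of the main theorem of C\'ebron and Gilliers \cite{CG} on the Vortex model. The theorem has two parts: asymptotic conditional freeness, in expectation and almost surely, and asymptotic cyclic-conditional freeness. We derive both from a single estimate, whose only probabilistic input is the invariance of the Haar measure.

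\subsection{Background}

Voiculescu \cite{V91} proved that conjugation by a Haar unitary matrix makes two families of large matrices asymptotically free for the normalized trace. C\'ebron, Dahlqvist and Gabriel \cite{CDG} added a vector state to the picture and obtained the conditional freeness of Bo\.zejko, Leinert and Speicher \cite{BLS}. In their model, the rotated family has the same limiting distribution for both states. The Vortex model of \cite{CG} lifts this restriction, and its infinitesimal distribution led to the notion of cyclic-conditional freeness, whose cumulants were later found in \cite{ACG}.

The only proof for the Vortex model that we know of is the one in \cite{CG}. It splits every occurrence of the unitary matrix into a rank-one part and a Haar unitary matrix of size $N-1$, and expands the product. The resulting terms are estimated by asymptotic freeness up to order $N^{-2}$ \cite{CS}, which rests on the Weingarten calculus \cite{Col}. That estimate must first be extended to almost centered matrices, by means of free cumulants and the Kreweras complement. Almost sure convergence then requires Lipschitz bounds and concentration of measure on the unitary group \cite{MM}, and the fluctuations require second-order freeness \cite{MSS}. The related models of Gilliers and Jekel \cite{GJ} are also treated by Weingarten calculus.

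Our tool is a Schwinger--Dyson equation. Such equations are a classical route to freeness and to fluctuations for Haar unitary matrices; see \cite{V99,PV00,PV04,CGM,GN} and \cite[Section 5.4]{AGZ}. To bound the moments of a random variable, we test the equation against a power of that variable. This device is also known, from Stein's method \cite{Cha1,Cha2} and from the recursive moment estimates of \cite{LS,BES}. Our contribution is to write the equation on the stabilizer of the vector, and to choose an estimate for which the induction closes at once.

\subsection{The Vortex model}

For each $N\geq2$, let $v_N\in\C^N$ be a deterministic unit vector, and let $\bA_N=(A_N^k)_{k\in K}$ and $\bB_N=(B_N^k)_{k\in K}$ be families of deterministic $N\times N$ matrices, with operator norms at most a constant $R$. Let $U_N$ be Haar distributed on the compact group
\[
G_{v_N}=\{U\in U(N):Uv_N=v_N\}.
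\]
The \emph{Vortex model} is the pair $(\bA_N,U_N\bB_NU_N^\star)$, observed through the normalized trace and through the vector state $M\mapsto v_N^\star Mv_N$. Nothing is assumed about the joint law of the $U_N$ for different $N$.

\subsection{Main results}

We prove the following statements. The references to \cite{CG} follow its arXiv version of July 2022.
\begin{enumerate}
\item The families $\bA_N$ and $U_N\bB_NU_N^\star$ are \emph{asymptotically conditionally free}. This holds almost surely, and in expectation with an error $O(N^{-1})$ that is uniform in the matrices (Theorem~\ref{th:cfree}, which contains \cite[Theorems 4.1.1 and 4.1.3]{CG}). We also obtain rates in every $L^p$.
\item If the two marginal distributions have $\frac1N$-expansions, then so does the expected joint distribution, and its $\frac1N$ coefficient is the \emph{cyclic c-free product} (Theorem~\ref{th:cyclic}; see \cite[Theorem 4.2.1]{CG}).
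\item As a complement, the fluctuations around this expansion are Gaussian (Proposition~\ref{prop:gauss}; see \cite[Proposition 4.3.1]{CG}).
\end{enumerate}
The ordered, indented and amalgamated variants of the model in \cite{CG} are not discussed here.

Here is the idea. Let $v=v_N$ and $q=I-vv^\star$. Let $W=x_1\cdots x_n$ be an alternating product of matrices with bounded norms and bounded unnormalized traces, and let $M$ be a matrix on the side opposite to $x_n$. We show that
\begin{equation}\label{eq:idea}
\Tr(MWq)\quad\text{is of order at most}\quad \|M\|_{\HS}/\sqrt N .
\end{equation}
Integration by parts gives \eqref{eq:idea} as soon as alternating products of length at most $n$ have bounded traces. In return, \eqref{eq:idea} with $M=x_{n+1}$ bounds the traces of products of length $n+1$. This is the whole induction. Taking $M=x_{n+1}vv^\star$ then shows that the vector state factorizes, which is conditional freeness. Finally, if $W$ is cyclically alternating, the same integration by parts shows that $\E\Tr(Wq)\to0$. The expected trace of $W$ is then carried by $v$ alone, which is cyclic-conditional freeness.

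\subsection{Notations}
\begin{itemize}
\item $\Tr$ is the trace on $\mathcal M_N(\C)$ and $\tr=\frac1N\Tr$.
\item $\|M\|$ is the operator norm and $\|M\|_{\HS}=\Tr(M^\star M)^{1/2}$. For a random variable $F$, we write $\|F\|_{L^p}=(\E|F|^p)^{1/p}$.
\item $\cP_1=\C\langle X_k:k\in K\rangle$, $\cP_2=\C\langle Y_k:k\in K\rangle$ and $\cP=\C\langle X_k,Y_k:k\in K\rangle$ are algebras of non-commutative polynomials.
\item On $\cP_1$ we set $\psi_{\bA_N}(P)=\tr P(\bA_N)$ and $\varphi_{\bA_N}(P)=v_N^\star P(\bA_N)v_N$. The functionals $\psi_{\bB_N}$ and $\varphi_{\bB_N}$ on $\cP_2$ are defined in the same way.
\item For $P\in\cP$, we write $P[N]=P(\bA_N,U_N\bB_NU_N^\star)$.
\end{itemize}

\subsection{Organization of this paper}
\begin{itemize}
\item Section~\ref{sec:prelim} contains the definitions of the three products of functionals.
\item Section~\ref{sec:words} contains the integration by parts and the induction.
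\item Section~\ref{sec:asymp} deduces the main results by linearity.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Freeness and conditional freeness}

For $j=1,2$, let $\psi_j$ and $\varphi_j$ be unital linear functionals on $\cP_j$. A sequence $(P_1,\dots,P_n)$ with $n\geq1$ and $P_k\in\cP_{j_k}$ is called
\begin{itemize}
\item \emph{alternating} if $j_k\neq j_{k+1}$ for $1\leq k<n$;
\item \emph{cyclically alternating} if, in addition, $j_n\neq j_1$;
\item \emph{centered} if $\psi_{j_k}(P_k)=0$ for all $k$.
\end{itemize}
We use the same adjectives for the product $P_1\cdots P_n$.

\begin{definition}[\cite{NS,BLS}]
The \emph{free product} $\psi=\psi_1*\psi_2$ and the \emph{c-free product} $\varphi=\varphi_1\cfree{\psi_1}{\psi_2}\varphi_2$ are the unital linear functionals on $\cP$ such that, for every alternating centered sequence,
\[
\psi(P_1\cdots P_n)=0\qquad\text{and}\qquad\varphi(P_1\cdots P_n)=\varphi_{j_1}(P_1)\cdots\varphi_{j_n}(P_n).
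\]
\end{definition}

Write a non-constant monomial as an alternating product $m=m_1\cdots m_n$ of non-constant monomials, and set
\[
m^\circ=\big(m_1-\psi(m_1)\big)\cdots\big(m_n-\psi(m_n)\big).
\]
This product is alternating and centered. Expanding it gives
\begin{equation}\label{eq:center}
m=m^\circ+\sum_{\emptyset\neq S\subset\{1,\dots,n\}}\pm\Big(\prod_{k\in S}\psi(m_k)\Big)\prod_{k\notin S}m_k ,
\end{equation}
where every monomial in the sum has smaller degree than $m$. In particular, by induction on the degree, $\psi(m)$ is a polynomial in finitely many values of $\psi_1$ and $\psi_2$. We also recall that a free product of tracial functionals is tracial \cite[Proposition 5.19]{NS}.

\subsection{Cyclic-conditional freeness}

Let $\omega_j$ be a tracial linear functional on $\cP_j$, with $\omega_1(1)=\omega_2(1)$.

\begin{definition}[\cite{CG}]\label{def:cyclic}
The \emph{cyclic c-free product} of $\omega_1$ and $\omega_2$, relative to $(\psi_1,\varphi_1)$ and $(\psi_2,\varphi_2)$, is the tracial linear functional $\omega$ on $\cP$ that extends $\omega_1$ and $\omega_2$ and satisfies, for every cyclically alternating centered sequence,
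\[
\omega(P_1\cdots P_n)=\varphi_{j_1}(P_1)\cdots\varphi_{j_n}(P_n).
\]
\end{definition}

The next lemma shows that there is at most one such functional.

\begin{lemma}\label{lem:span}
The space $\cP$ is spanned by $\cP_1$, $\cP_2$, the commutators, and the cyclically alternating centered products.
\end{lemma}

\begin{proof}
A monomial outside $\cP_1\cup\cP_2$ has a cyclic permutation $m$ that begins with some $X_k$ and ends with some $Y_l$, and it differs from $m$ by a commutator. The product $m^\circ$ is cyclically alternating and centered. We conclude by \eqref{eq:center} and induction on the degree.
\end{proof}

\section{Alternating words of random matrices}\label{sec:words}

In this section we fix $N\geq2$, $R\geq1$ and a unit vector $v\in\C^N$. We set $q=I-vv^\star$ and $\varphi(M)=v^\star Mv$, so that
\begin{equation}\label{eq:split}
\Tr M=\Tr(Mq)+\varphi(M).
\end{equation}
Let $U_1$ and $U_2$ be independent and Haar distributed on $G_v$.

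\subsection{Integration by parts}

\begin{definition}
A \emph{letter of type} $j\in\{1,2\}$ is a matrix $x=U_jDU_j^\star$, where $D$ is deterministic, $\|D\|\leq R$ and $|\Tr D|\leq R$. A \emph{word} of length $n\geq1$ is a product $W=x_1\cdots x_n$ of letters in which neighbors have different types. For $0\leq k\leq n$ we write $W_{\leq k}=x_1\cdots x_k$ and $W_{>k}=x_{k+1}\cdots x_n$, an empty product being $I$.
\end{definition}

Note that $\varphi(x)=\varphi(D)$ is deterministic. Below, the constants in $O(\cdot)$ depend only on $n$, $R$ and the exponent $p$.

Let $(H_\alpha)$ be a Hilbert--Schmidt orthonormal basis of $q\mathcal M_N(\C)q$ consisting of Hermitian matrices. For every matrix $S$,
\begin{equation}\label{eq:basis}
\sum_\alpha H_\alpha SH_\alpha=\Tr(Sq)\,q,\qquad\sum_\alpha|\Tr(SH_\alpha)|^2\leq\|S\|_{\HS}^2 .
\end{equation}
Indeed, $\sum_\alpha H_\alpha SH_\alpha^\star$ is the same for all orthonormal bases, and the first formula is immediate for the matrix units of $v^\perp$. The second formula is Bessel's inequality.

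Fix a type $j$. For a smooth function $f$ of $(U_1,U_2)$, let $\partial_\alpha f$ be the derivative at $t=0$ when $U_j$ is replaced by $e^{\ii tH_\alpha}U_j$. Since $e^{\ii tH_\alpha}\in G_v$, the invariance of the Haar measure gives
\begin{equation}\label{eq:haar}
\E[\partial_\alpha f]=0 .
\end{equation}
We have $\partial_\alpha x=\ii(H_\alpha x-xH_\alpha)$ for a letter of type $j$, and $\partial_\alpha x=0$ for any other letter. Hence, for a word $W$,
\begin{equation}\label{eq:leibniz}
\partial_\alpha W=-\ii\sum_{k=0}^n\eps_k\,W_{\leq k}H_\alpha W_{>k},\qquad
\eps_k=\begin{cases}
1&\text{if $k\geq1$ and $x_k$ has type $j$,}\\
-1&\text{if $k<n$ and $x_{k+1}$ has type $j$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}\label{lem:ibp}
Let $W=x_1\cdots x_n$ be a word whose last letter has type $j$, and let $M$ be a smooth matrix-valued function of $(U_1,U_2)$ that does not depend on $U_j$. Set
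\[
F=\Tr(MWq),\qquad Z=\sum_{k=0}^{n-1}\eps_k\Tr(MW_{\leq k}\,q)\Tr(W_{>k}\,q).
\]
Then, for every smooth scalar function $g$ of $(U_1,U_2)$,
\begin{equation}\label{eq:ibp}
(N-1)\,\E[Fg]=-\E[Zg]-\ii\sum_\alpha\E\big[\Tr(MWH_\alpha)\,\partial_\alpha g\big].
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:leibniz} and \eqref{eq:basis},
\[
\ii\sum_\alpha\partial_\alpha\Tr(MWH_\alpha)=\sum_{k=0}^{n}\eps_k\Tr(MW_{\leq k}\,q)\Tr(W_{>k}\,q)=Z+(N-1)F,
\]
because $\eps_n=1$ and $\Tr q=N-1$. Now apply \eqref{eq:haar} to $f=\Tr(MWH_\alpha)\,g$ and sum over $\alpha$.
\end{proof}

\subsection{The main estimate}

\begin{proposition}\label{prop:key}
Let $p\geq2$ be an even integer and let $W$ be a word of length $n$.
\begin{enumerate}
\item[(a)] $\|\Tr W\|_{L^p}=O(1)$ and $\|\Tr(Wq)\|_{L^p}=O(1)$.
\item[(b)] If $M$ is as in Lemma~\ref{lem:ibp} and $\|M\|_{\HS}\leq\mu$ for a constant $\mu>0$, then
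\[
\|\Tr(MWq)\|_{L^p}=O(\mu/\sqrt N).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We argue by induction on $n$, and assume both statements for all shorter words.

(a) By \eqref{eq:split}, inserting $q$ into the trace of a product of $n$ letters changes it by at most $R^n$. So it is enough to bound $\Tr W$. For $n=1$, the bound is part of the definition of a letter. For $n\geq2$,
\[
\Tr W=\Tr(x_nW_{\leq n-1})=\Tr(x_nW_{\leq n-1}\,q)+O(1),
\]
and we apply (b) to the word $W_{\leq n-1}$, with $M=x_n$ and $\mu=R\sqrt N$.

(b) We use the notation of Lemma~\ref{lem:ibp}. The Cauchy--Schwarz inequality gives $|\Tr(MW_{\leq k}\,q)|\leq\mu R^k\sqrt N$. For $k<n$, the product $W_{>k}$ is a word of length at most $n$, so (a) applies to it. Therefore
\[
\|Z\|_{L^p}=O(\mu\sqrt N).
\]
By \eqref{eq:leibniz}, we have $\partial_\alpha F=\Tr(SH_\alpha)$ with $S=-\ii\sum_k\eps_kW_{>k}\,qMW_{\leq k}$. Both $S$ and $MW$ have Hilbert--Schmidt norm $O(\mu)$, so \eqref{eq:basis} and Cauchy--Schwarz give
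\[
\sum_\alpha|\Tr(MWH_\alpha)|\,|\partial_\alpha F|=O(\mu^2).
\]
Take $g=\overline F\,|F|^{p-2}$ in \eqref{eq:ibp}. Since $|\partial_\alpha g|\leq(p-1)|F|^{p-2}|\partial_\alpha F|$, H\"older's inequality yields
\[
(N-1)\|F\|_{L^p}^p\leq C\mu\sqrt N\,\|F\|_{L^p}^{p-1}+C\mu^2\|F\|_{L^p}^{p-2},
\]
with $C=C(n,R,p)$. As $N-1\geq N/2$, the number $s=\sqrt N\,\|F\|_{L^p}/\mu$ satisfies $s^2\leq2C(s+1)$. Hence $s=O(1)$.
\end{proof}

\begin{corollary}\label{cor:words}
Let $W=x_1\cdots x_n$ be a word and let $\Phi=\varphi(x_1)\cdots\varphi(x_n)$. For every even $p\geq2$,
\begin{equation}\label{eq:state}
\|\varphi(W)-\Phi\|_{L^p}=O(N^{-1/2}),\qquad\E\,\varphi(W)=\Phi+O(N^{-1}).
\end{equation}
If $x_1$ and $x_n$ have different types, then also
\begin{equation}\label{eq:trace}
\E\Tr W=\Phi+O(N^{-1}).
\end{equation}
\end{corollary}

\begin{proof}
For $n=1$ there is nothing to prove. For $n\geq2$, inserting $I=vv^\star+q$ before the last letter gives
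\[
\varphi(W)=\varphi(W_{\leq n-1})\,\varphi(x_n)+F,\qquad F=\Tr(MW_{\leq n-1}\,q),\qquad M=x_nvv^\star .
\]
Since $\|M\|_{\HS}\leq R$, Proposition~\ref{prop:key}(b) gives $\|F\|_{L^p}=O(N^{-1/2})$. Formula \eqref{eq:ibp}, for the word $W_{\leq n-1}$ and $g=1$, reads
\[
(N-1)\,\E F=-\E Z .
\]
In each term of $Z$, the first trace is bounded by $R^n$ because $M$ has rank at most one, and the second is $O(1)$ in $L^2$ by Proposition~\ref{prop:key}(a). Thus $\E F=O(N^{-1})$. As $\varphi(x_n)$ is deterministic and bounded by $R$, the estimates \eqref{eq:state} follow by induction on $n$.

For \eqref{eq:trace}, apply \eqref{eq:ibp} to $W$ with $M=I$ and $g=1$. Now $\eps_0=0$, so in each term of $Z$ both $W_{\leq k}$ and $W_{>k}$ are words. Proposition~\ref{prop:key}(a) and Cauchy--Schwarz give $\E Z=O(1)$, whence $\E\Tr(Wq)=O(N^{-1})$. We conclude by \eqref{eq:split} and \eqref{eq:state}.
\end{proof}

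\section{Asymptotic independences in the Vortex model}\label{sec:asymp}

As noted in \cite{CG}, one may rotate both families. Indeed, take $U_1,U_2$ as in Section~\ref{sec:words}, with $v=v_N$. Conjugation by $U_1^\star$ preserves the trace and the vector state, and it maps the pair $(U_1\bA_NU_1^\star,U_2\bB_NU_2^\star)$ to $(\bA_N,U\bB_NU^\star)$, where $U=U_1^\star U_2$ is Haar distributed on $G_{v_N}$. So, for each $N$, the family $(\Tr P[N],\,v_N^\star P[N]v_N)_{P\in\cP}$ keeps the same law if we replace $P[N]$ by $P(U_1\bA_NU_1^\star,U_2\bB_NU_2^\star)$. We make this replacement whenever we estimate moments.

Throughout this section, we set
\[
\psi_N=\psi_{\bA_N}*\psi_{\bB_N},\qquad\varphi_N=\varphi_{\bA_N}\cfree{\psi_{\bA_N}}{\psi_{\bB_N}}\varphi_{\bB_N}.
\]

\subsection{Asymptotic conditional freeness}

\begin{theorem}\label{th:cfree}
For every $P\in\cP$,
\begin{equation}\label{eq:mean}
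\E\big[\tr P[N]\big]=\psi_N(P)+O(N^{-1}),\qquad\E\big[v_N^\star P[N]v_N\big]=\varphi_N(P)+O(N^{-1}),
\end{equation}
and, for every $1\leq p<\infty$,
\begin{equation}\label{eq:Lp}
\big\|\tr P[N]-\psi_N(P)\big\|_{L^p}=O(N^{-1}),\qquad\big\|v_N^\star P[N]v_N-\varphi_N(P)\big\|_{L^p}=O(N^{-1/2}).
\end{equation}
The constants depend only on $P$, $R$ and $p$. Moreover, almost surely,
\[
\tr P[N]=\psi_N(P)+o(1)\qquad\text{and}\qquad v_N^\star P[N]v_N=\varphi_N(P)+o(1).
\]
\end{theorem}

\begin{proof}
We may assume that $R\geq1$ and that $p$ is an even integer. Let $m$ be a non-constant monomial of degree $d$, and form $m^\circ$ with respect to $\psi_N$. Then $m^\circ[N]$ is a word whose letters have trace zero and norm at most $2R^d$. By the definition of the two products, $\psi_N(m^\circ)=0$, and $\varphi_N(m^\circ)$ is the number $\Phi$ attached to this word. So Proposition~\ref{prop:key}(a) and \eqref{eq:state} give \eqref{eq:mean} and \eqref{eq:Lp} for $m^\circ$, with constants depending only on $d$, $R$ and $p$.

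The errors are linear in $P$ and vanish for $P=1$. The sum in \eqref{eq:center} has fewer than $2^d$ terms, with coefficients bounded by $R^d$. By induction on the degree, the estimates therefore hold for all monomials, and so for all $P$.

Finally, by \eqref{eq:Lp} with $p=4$, the fourth moments of both errors are summable in $N$. Hence both errors tend to $0$ almost surely.
\end{proof}

\subsection{Asymptotic cyclic-conditional freeness}

From now on we assume that, pointwise on $\cP_1$ and $\cP_2$ respectively,
\begin{align}
\psi_{\bA_N}&=\psi_\bA+\tfrac1N\,\omega_\bA+o(N^{-1}),&\psi_{\bB_N}&=\psi_\bB+\tfrac1N\,\omega_\bB+o(N^{-1}),\label{eq:H1}\\
\varphi_{\bA_N}&=\varphi_\bA+o(1),&\varphi_{\bB_N}&=\varphi_\bB+o(1).\label{eq:H2}
\end{align}
Let $\psi=\psi_\bA*\psi_\bB$. Centering now refers to $\psi$.

\begin{theorem}\label{th:cyclic}
For every cyclically alternating centered sequence $(P_1,\dots,P_n)$,
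\begin{equation}\label{eq:cyc}
\E\Tr\big(P_1[N]\cdots P_n[N]\big)=\varphi_N(P_1)\cdots\varphi_N(P_n)+O(N^{-1}).
\end{equation}
For every $P\in\cP$,
\begin{equation}\label{eq:expansion}
\E\big[\tr P[N]\big]=\psi(P)+\frac1N\,\omega(P)+o(N^{-1}),
\end{equation}
where $\omega$ is the cyclic c-free product of $\omega_\bA$ and $\omega_\bB$ relative to $(\psi_\bA,\varphi_\bA)$ and $(\psi_\bB,\varphi_\bB)$. If the remainders are $O(N^{-2})$ in \eqref{eq:H1} and $O(N^{-1})$ in \eqref{eq:H2}, then the remainder in \eqref{eq:expansion} is $O(N^{-2})$.
\end{theorem}

\begin{remark}
The expansion appears with remainder $o(N^{-1})$ in the introduction of \cite{CG}, and with remainder $O(N^{-2})$ in \cite[Theorem 4.2.1]{CG}. The second form requires rates in the hypotheses, since for $P\in\cP_1$ the conclusion \eqref{eq:expansion} is the assumption \eqref{eq:H1} itself. Theorem~\ref{th:cyclic} covers both forms.
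\end{remark}

\begin{proof}
Since $P_k$ is centered, \eqref{eq:H1} shows that $\Tr P_k[N]$ is bounded in $N$. So the $P_k[N]$ are letters, for a bound $R$ that does not depend on $N$, and \eqref{eq:cyc} is \eqref{eq:trace}.

Consider the tracial linear functionals
\[
\omega_N(P)=\E\Tr P[N]-N\psi(P).
\]
They vanish on commutators. By \eqref{eq:H1}, they converge to $\omega_\bA$ on $\cP_1$ and to $\omega_\bB$ on $\cP_2$. On a cyclically alternating centered product, $\psi$ vanishes, so by \eqref{eq:cyc} and \eqref{eq:H2} they converge to the value prescribed in Definition~\ref{def:cyclic}. By Lemma~\ref{lem:span}, $\omega_N$ converges on all of $\cP$, and its limit is the cyclic c-free product. This is \eqref{eq:expansion}. Under the stronger hypotheses, each of these convergences has rate $O(N^{-1})$, which gives the last assertion.
\end{proof}

\subsection{Second-order limit distribution}

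The two main theorems are now proved. We close by showing that \eqref{eq:ibp} also gives the fluctuations.

Let $P=P_1\cdots P_n$ and $Q=Q_1\cdots Q_m$ be cyclically alternating centered products. For $0\leq k\leq m$, write $Q^{[k]}=Q_{k+1}\cdots Q_mQ_1\cdots Q_k$. We set
\begin{equation}\label{eq:gamma}
\gamma(P,Q)=\sum_{k=0}^{m-1}\psi\big(PQ^{[k]}\big)=\delta_{n,m}\sum_{k=0}^{n-1}\prod_{l=1}^n\psi(P_lQ_{k+1-l}),
\end{equation}
with indices modulo $n$ in the last sum. The second equality is the usual formula for the product of two alternating centered products in free variables \cite[Lemma 5.18]{NS}. The last expression is the covariance prescribed by second-order freeness \cite{MSS}.

\begin{proposition}\label{prop:gauss}
Under \eqref{eq:H1} and \eqref{eq:H2}, the joint moments of $\big(\Tr P[N]-N\psi(P)\big)_{P\in\cP}$ converge to Gaussian moments, that is, to those given by Wick's formula. The limiting mean is $\omega(P)$. The limiting covariance is the bilinear form that vanishes when one argument is a commutator or lies in $\cP_1\cup\cP_2$, and that is given by \eqref{eq:gamma} on cyclically alternating centered products.
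\end{proposition}

\begin{proof}
Theorem~\ref{th:cyclic} gives the mean. The variable $T(P)=\Tr P[N]-\E\Tr P[N]$ vanishes on commutators, on $\cP_1$ and on $\cP_2$. By Lemma~\ref{lem:span}, it is enough to consider cyclically alternating centered products. For such a product, set $F_P=\Tr(P[N]q)$. This variable is bounded in every $L^p$ by Proposition~\ref{prop:key}, and $T(P)-F_P\to0$ in every $L^p$ by \eqref{eq:split} and Corollary~\ref{cor:words}.

Let $P,Q^1,\dots,Q^r$ be such products, with $r\geq0$. Apply \eqref{eq:ibp} with $W=P[N]$, $M=I$ and $g=F_{Q^1}\cdots F_{Q^r}$. Since $\eps_0=0$, Proposition~\ref{prop:key}(a) gives $\E[Zg]=O(1)$. Next, let $Q=Q_1\cdots Q_m$ be one of the $Q^l$, let $V=Q[N]$, and let $\eps'_k$ be the signs in \eqref{eq:leibniz} for $V$, where $j$ is still the type of the last letter of $W$. Parseval's identity $\sum_\alpha\Tr(SH_\alpha)\Tr(S'H_\alpha)=\Tr(SqS'q)$ gives
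\[
\frac{-\ii}{N-1}\sum_\alpha\Tr(WH_\alpha)\,\partial_\alpha F_Q=\frac{-1}{N-1}\sum_{k=0}^m\eps'_k\Tr\big(Wq\,V_{>k}\,q\,V_{\leq k}\,q\big).
\]
Deleting the three factors $q$ changes each trace by $O(1)$, and $\psi_N\to\psi$ pointwise. By \eqref{eq:Lp}, the right-hand side thus converges in every $L^p$ to $-\sum_{k=0}^m\eps'_k\,\psi(PQ^{[k]})$. This sum equals $\gamma(P,Q)$. Indeed, $\psi(PQ^{[k]})=0$ by freeness unless $Q^{[k]}$ begins with a factor of type $j$, and in that case $\eps'_k=-1$ if $k<m$ and $\eps'_k=0$ if $k=m$. Dividing \eqref{eq:ibp} by $N-1$, we obtain
\[
\E\Big[F_P\prod_{l=1}^rF_{Q^l}\Big]=\sum_{l=1}^r\gamma(P,Q^l)\;\E\Big[\prod_{l'\neq l}F_{Q^{l'}}\Big]+o(1).
\]
This is the recursion for Wick's formula, and we conclude by induction on $r$.
\end{proof}

\end{document}
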